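\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\Large\bf Generic dynamics of several Dirac masses\\ in nonlocal Lotka--Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When mutations are small, a competing population is expected to consist of a few sharply defined types that drift in trait space. Does the nonlocal Lotka--Volterra parabolic equation produce this picture? Why should the limit live on points rather than on hypersurfaces? How many points are there, and which law moves them?

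We answer these questions for generic data, in every dimension, globally in time and without concavity. For any smooth growth rate and competition kernel, and for a generic initial datum, every small mutation limit is a finite sum of Dirac masses. If the growth rate is generic too, their number is at most the rank of the kernel at almost every time. For positive semi-definite kernels, for some standard asymmetric kernels and for generic kernels, we obtain the polymorphic canonical equation. At almost every time, each mass sits at a nondegenerate maximum of the solution of the constrained Hamilton--Jacobi equation, and the weights form a positive Lotka--Volterra equilibrium.

The proof shows that a lasting degeneracy would impose infinitely many conditions on the initial datum, whatever the response of the population.
\end{abstract}

\section{Motivation}

We consider a population of density $n_\ep(t,x)$, structured by a trait $x\in\R^d$ and subject to direct competition:
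\begin{equation}\label{model}
\ep\,\p_t n_\ep=\ep^2\Delta n_\ep+n_\ep\Big(r(x)-\int_{\R^d}C(x,y)\,n_\ep(t,y)\,dy\Big),\qquad t>0 .
\end{equation}
Here $r$ is the intrinsic growth rate, $C$ is the competition kernel and $\ep$ is the size of mutations. Competition for $k$ resources corresponds to $C(x,y)=\sum_{l\le k}a_l(x)b_l(y)$. The theory of adaptive dynamics \cite{DL} suggests that, for small $\ep$,
\begin{equation}\label{picture}
n_\ep(t,x)\approx\sum_{i=1}^{N(t)}\rho_i(t)\,\delta\big(x-x_i(t)\big),
\end{equation}
where the weights are at ecological equilibrium and the traits follow a \emph{canonical equation}.

The standard tool is the change of unknown $u_\ep=\ep\ln n_\ep$, introduced for these models in \cite{DJMP} and developed in \cite{PB,BMP,CJ,CH}. Along subsequences, $u_\ep$ and $n_\ep$ converge to a function $u$ and measures $\mu_t$ with
\begin{equation}\label{HJ}
\begin{gathered}
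\p_tu=|\na u|^2+R(t,x),\qquad R(t,x)=r(x)-\int C(x,y)\,\mu_t(dy),\\
u\le0,\qquad \operatorname{supp}\mu_t\subset\{u(t,\cdot)=0\}.
\end{gathered}
\end{equation}
This does not yet give \eqref{picture}. The zero set of $u(t,\cdot)$ could be a curve, a hypersurface or a Cantor set. The canonical equation also requires the inverse of $D^2u$ on that set.

In dimension one the zero set can be controlled by assuming that the fitness has few zeros \cite{PB,CJ}. In any dimension, Lorz, Mirrahimi and Perthame \cite{LMP} proved \eqref{picture} with $N=1$, together with the canonical equation, under assumptions that keep $u$ uniformly concave. For a single resource, this concave theory now includes uniqueness \cite{MR} and asymptotic expansions \cite{GMR}. G\'arriz and Mirrahimi \cite{GM} extended it to locally concave fitness functions. All these concavity assumptions serve to produce one maximum point, so they exclude coexistence. The uniqueness theorem of Calvez and Lam \cite{CL} for one resource needs no concavity, but it does not describe the zero set.

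For equilibria, the generic bound on the number of species goes back to Levin \cite{Levin}, and the structural instability of infinite coexistence to Gyllenberg and Mesz\'ena \cite{GyM}. Their arguments do not determine the shape of $u$ along the evolution. To our knowledge the following questions were open for \eqref{model}.

\medskip\noindent
$\bullet$ Without concavity, is the limit a finite sum of Dirac masses? It is, for all $r$ and $C$ and a generic initial datum. Genericity cannot be dropped.

\noindent
$\bullet$ Does competitive exclusion hold during the evolution? It does. With $k$ resources there are generically at most $k$ masses at almost every time.

\noindent
$\bullet$ Is there a canonical equation for several interacting masses? There is. The Hessians of $u$ at the masses are generically invertible at almost every time.
\medskip

The results hold for every subsequential limit. Thus they need no uniqueness theorem for \eqref{HJ}, and the weights may oscillate rapidly before the limit is taken.

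Several ingredients are classical. Lemma \ref{reg} is a quantitative form of the smoothness of value functions away from conjugate points \cite{CS}. The infinite codimension of non-isolated critical points is due to Tougeron \cite{Tou}. We reach it through Kergin interpolation, which was used to count critical points in \cite{GS,AL}. Lemma \ref{defl} is in the spirit of Boardman's Jacobian extensions \cite{Bo}. Repeated differentiation of a degeneracy condition is familiar from the generic theory of singular controls \cite{CJT}. The main new steps are a perturbation that dominates every possible response of the population (Proposition \ref{pert}) and a count of the relations that the masses can satisfy (Lemma \ref{count}).

Section \ref{sec:ex} presents the ideas and section \ref{sec:res} the results. Sections \ref{sec:lim} and \ref{sec:reg} contain the estimates. The three theorems are proved in sections \ref{sec:fin}, \ref{sec:nd} and \ref{sec:can}. Section \ref{sec:ext} gives examples and an extension.

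\section{A simple example: no mutations}\label{sec:ex}

This section is formal and is not used in the proofs. Without the Laplacian, the limit is
\[
u(t,x)=u^0(x)+g(t,x),\qquad g(t,x)=\int_0^tR(s,x)\,ds .
\]
The usual transversality theorems do not apply, because $g$ depends on $u^0$ through $\mu$. In fact competition drives $u$ to special configurations. Two coexisting masses are two maxima which keep the same height over a whole time interval.

What we do know is that $g(t,\cdot)$ stays in a bounded subset of $C^\infty$ that is independent of $u^0$. Add $h^{n+1/2}F(x/h)$ to $u^0$, with $F$ periodic and $h$ small. This perturbation is small in $C^n$, and its derivatives of order larger than $n$ dominate those of every possible $g$. The population may therefore enforce finitely many conditions on the derivatives of $u$ at its maxima, but not infinitely many. A non-isolated maximum requires infinitely many, so the maxima are isolated.

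Now take $d=1$. Differentiating $u_x(t,x_i(t))=0$ gives $-u_{xx}\,\dot x_i=R_x$. At a degenerate maximum $R_x=0$. Once the weights are expressed through the positions, this is a relation between $x_1,\dots,x_N$. Suppose that it lasts and involves a moving mass. Its time derivative is then a condition on $u_{xx}$ at the masses, the next derivative is a condition on $u_{xxx}$, and so on. Again there are infinitely many conditions. If it involves only masses at rest, it is a condition on $r$ that a generic $r$ does not meet.

\section{Assumptions and main results}\label{sec:res}

We assume that
\begin{gather}
r\in C^\infty(\R^d),\qquad r(x)\ge-K(1+|x|^2),\qquad \limsup_{|x|\to\infty}r(x)<0,\label{ar}\\
C\in C^\infty(\R^{2d})\text{ is bounded with all its derivatives},\qquad C\ge0,\qquad C(x,x)>0.\label{aC}
\end{gather}
The initial datum is described by a function $w$ with
\begin{equation}\label{aw}
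w\in C^\infty(\R^d),\qquad w(x)\le b-a|x|,\qquad a>0 .
\end{equation}
We take $n_\ep(0)=e^{u^0_\ep/\ep}$, with $u_\ep^0$ continuous and
\begin{equation}\label{a0}
u^0_\ep\to u^0:=w-\max w\ \text{ locally uniformly},\qquad u_\ep^0\le b'-a|x|,\qquad \sup_\ep\int n_\ep(0)<\infty .
\end{equation}
These assumptions hold throughout. We begin with the convergence statement, which is essentially known; see \cite{BMP,CJ,CH,GM}.

\begin{proposition}[Convergence]\label{conv}
Every sequence $\ep\to0$ has a subsequence along which $n_\ep$ converges weakly to $\mu_t(dx)\,dt$, with $\sup_t\mu_t(\R^d)<\infty$, and $u_\ep$ converges locally uniformly to
\begin{equation}\label{var}
u(t,x)=\sup_{\gamma\in H^1(0,t),\ \gamma(t)=x}\Big\{u^0(\gamma(0))+\int_0^t\Big(R(s,\gamma)-\frac{|\dot\gamma|^2}{4}\Big)ds\Big\},
\end{equation}
where $R$ is given in \eqref{HJ}. Moreover $u\le0$, the set $Z=\{u=0\}$ is compact in bounded time, and for a.e.\ $t$ the measure $\mu_t$ is carried by $Z(t)=\{x:\ u(t,x)=0\}$.
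\end{proposition}

We call any such pair $(u,\mu)$ a \emph{limit}. We shall see that $u$ is smooth in $x$ near $Z$. The set $Z(t)$ may be empty, which corresponds to extinction.

Let $\cE$ be the Fr\'echet space of smooth functions that tend to $0$ at infinity with all their derivatives. Fix any $r^\circ,C^\circ,w^\circ$ satisfying \eqref{ar}--\eqref{aw}. We let $r$ vary in $r^\circ+\cE$ and $w$ in $w^\circ+\cE$. When the kernel varies too, we take $C^\circ>0$ and $C=C^\circ e^g$ with $g\in\cE$. \emph{Generic} means in a countable intersection of dense open sets. The generic set for $r$ depends on $C$, and the one for $w$ depends on $r$ and $C$. Neither depends on the choice of $u^0_\ep$ or of the subsequence.

\begin{theorem}[Finitely many Dirac masses]\label{th1}
Let $r$ and $C$ be arbitrary and let $w$ be generic. Then every limit satisfies $\sup_{t\le T}\#Z(t)<\infty$ for all $T$. In particular
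\[
\mu_t=\sum_{i=1}^{N(t)}\rho_i(t)\,\delta_{x_i(t)}\quad\text{for a.e. }t,\qquad\text{where }Z(t)=\{x_1(t),\dots,x_{N(t)}(t)\}.
\]
The set $Z$ is covered by countably many graphs of Lipschitz curves $t\mapsto x(t)$. On each of them, for a.e.\ $t$ such that $x(t)\in Z(t)$,
\begin{equation}\label{impl}
R(t,x(t))=0,\qquad -D^2u(t,x(t))\,\dot x(t)=\na R(t,x(t)).
\end{equation}
\end{theorem}

For distinct points $X=(x_1,\dots,x_N)$ we write $C_X=(C(x_i,x_j))_{i,j}$ and $r_X=(r(x_i))_i$. We shall use the following condition on the kernel:
\begin{equation}\label{H}
\text{for all $N$, $X$ and $\rho\in\R^N$,}\qquad C_X\rho=0\ \Longrightarrow\ \sum_j\rho_j\,C(\cdot,x_j)\equiv0 .
\end{equation}
By the Cauchy--Schwarz inequality, it holds for symmetric positive semi-definite kernels of any rank. It also holds whenever all the matrices $C_X$ are invertible. Examples are $e^{-|x-y-\beta|^2}$ with $\beta\in\R^d$, and $1/(1+e^{x-y})$ when $d=1$.

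\begin{theorem}[Competitive exclusion and nondegeneracy]\label{th2}
Let $C$ be arbitrary, and let $r$ and $w$ be generic. For every limit and a.e.\ $t$, the following holds at $X=(x_1(t),\dots,x_{N(t)}(t))$.
\begin{itemize}
\item[(i)] The functions $C(\cdot,x_i)$ are linearly independent. In particular $N(t)\le k$ if $C=\sum_{l\le k}a_l(x)b_l(y)$.
\item[(ii)] If $C_X$ is invertible, then every $D^2u(t,x_i)$ is negative definite and every weight $\rho_i$ is positive.
\item[(iii)] The matrix $C_X$ is invertible if $C$ satisfies \eqref{H}, or if the pair $(r,C)$ is generic.
\end{itemize}
\end{theorem}

\begin{theorem}[Polymorphic canonical equation]\label{th3}
Assume that $C$ satisfies \eqref{H} and $r$ is generic, or that $(r,C)$ is generic. Let $w$ be generic. Then every limit satisfies, for a.e.\ $t$ and along the curves of Theorem \ref{th1},
\begin{equation}\label{can}
\rho=C_X^{-1}r_X,\qquad
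\dot x_i=\big(-D^2u(t,x_i)\big)^{-1}\Big(\na r(x_i)-\sum_{j}\rho_j\na_xC(x_i,x_j)\Big).
\end{equation}
There is a dense open set $\cT\subset(0,\infty)$ on which $N$ is locally constant, the $x_i$ and the $\rho_i>0$ are $C^\infty$, and \eqref{can} holds classically.

If $C$ is symmetric and positive semi-definite, then $\cT$ has full measure. In that case, along the subsequence, $\int\varphi\,n_\ep(t)\,dx\to\sum_i\rho_i(t)\varphi(x_i(t))$ strongly in $L^1_{\rm loc}(\R^+)$ for every bounded continuous $\varphi$.
\end{theorem}

Changes in the number of masses occur outside $\cT$. We do not prove that they are locally finite in number, nor that the limit is unique.

\section{A priori bounds and passage to the limit}\label{sec:lim}

We prove Proposition \ref{conv}. Let $R_\ep$ be the bracket in \eqref{model} and let $\omega=\sqrt{2\ep}\,W$, with $W$ a standard Brownian motion. The Feynman--Kac formula reads
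\begin{equation}\label{FK}
n_\ep(t,x)=\mathbb E\exp\frac1\ep\Big(u_\ep^0(x+\omega(t))+\int_0^tR_\ep(s,x+\omega(t-s))\,ds\Big).
\end{equation}
Use $R_\ep\le\sup r$ and $|x+\omega|\ge e\cdot(x+\omega)$, with $e$ a unit vector in the direction of $x$. This gives
\begin{equation}\label{tail}
u_\ep(t,x)\le b'-a|x|+(a^2+\sup r)\,t .
\end{equation}
Choose a ball $B$ outside which $r\le-\delta<0$. It is covered by finitely many sets $B'$ such that $C$ is bounded below by a positive constant on $B'\times B'$. Hence $\iint Cn_\ep n_\ep\ge c\,m_\ep^2$, where $m_\ep=\int_Bn_\ep$. The total mass $\rho_\ep$ thus satisfies
\[
\ep\dot\rho_\ep\le(\sup r_++\delta)\,m_\ep-c\,m_\ep^2-\delta\rho_\ep\le K-\delta\rho_\ep ,
\]
and it is bounded. We extract a weak limit $\mu$. By \eqref{tail} no mass escapes, so $R_\ep(\cdot,x)\rightharpoonup R(\cdot,x)$ for every $x$. The $R_\ep$ are also uniformly Lipschitz in $x$ on balls.

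Let $(t_\ep,x_\ep)\to(t,x)$. The bracket in \eqref{FK} at $(t_\ep,x_\ep)$ is then bounded above. It is a continuous function of the pair $(\ep,\omega)$, including at $\ep=0$. By Schilder's theorem this pair satisfies a large deviation principle with rate $\frac14\int|\dot\omega|^2$. Varadhan's lemma gives $u_\ep(t_\ep,x_\ep)\to u(t,x)$; see \cite[Theorems 5.2.3 and 4.3.1]{DZ}. Therefore $u$ is continuous and the convergence is locally uniform.

The mass bound forces $u\le0$. Finally $n_\ep\to0$ uniformly on compact subsets of $\{u<0\}$, and \eqref{tail} bounds $Z$. \qed

\section{Estimates on $u$ near its maximum points}\label{sec:reg}

For an integer $\Lambda$, let $\cR_\Lambda$ be the set of all functions $R=r-\int C(\cdot,y)\mu_t(dy)$, where $(\mu_t)$ is \emph{any} measurable family of nonnegative measures of mass at most $\Lambda$. These functions are uniformly bounded above. Each of their $x$-derivatives is uniformly bounded on balls.

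For $R\in\cR_\Lambda$, let $u[w,R]$ be given by \eqref{var} with $w$ in place of $u^0$. This function is continuous, and the supremum is attained. Every limit $u$ is of this form up to a constant, and the points of $Z(t)$ are maximum points of $u(t,\cdot)$. A \emph{Lebesgue time} is a Lebesgue point of $t\mapsto R(t,\cdot)$ in $C^l(\overline B)$ for all $l$ and all balls $B$. Almost every time is one.

\begin{lemma}\label{reg}
Let $R\in\cR_\Lambda$, $u=u[w,R]$ and $t\le T$. Let $\bar x$ be a maximum point of $u(t,\cdot)$.
\begin{itemize}
\item[(i)] There is a unique optimal curve $\gamma$ for $(t,\bar x)$. It stays in a ball $B$ determined by $T,\Lambda,a,b$ and a bound on $|w(0)|$. We call $y=\gamma(0)$ the ancestor of $\bar x$. Two maximum points at time $t$ satisfy $|\bar x-\bar x'|\le K|y-y'|$.
\item[(ii)] Near $(t,\bar x)$, all the $x$-derivatives of $u$ exist and are Lipschitz continuous. At Lebesgue times they are differentiable in $(t,x)$, and $\p_t\p^\alpha u=\p^\alpha(|\na u|^2+R)$.
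\item[(iii)] Let $l>n\ge2$. Suppose that $w=w_h$ depends on $h\in(0,1)$, with $a,b$ fixed and $|D^jw_h|\le K_j(1+h^{n+1/2-j})$ on $B$ for $0\le j\le l$. Then $D^ju(t,\bar x)$ is bounded for $1\le j\le n$. Moreover, there is a matrix $J$ with $|J|+|J^{-1}|\le K$ such that
\[
D^ju(t,\bar x)(J\,\cdot,\dots,J\,\cdot)=D^jw_h(y)+o(h^{n+1/2-j})\qquad\text{for }n<j\le l .
\]
\end{itemize}
The constant $K$ depends on $w$ only through $B$ and $\|w\|_{C^2(B)}$. All bounds are uniform in $R$, $t$ and $\bar x$.
\end{lemma}

\begin{proof}
Since $u(t,\bar x)\ge w(0)+\int_0^tR(s,0)\,ds$, an optimal curve has $|\gamma(0)|+\int|\dot\gamma|^2$ bounded. This gives $B$. The curve is optimal with both ends free, so
\[
\ddot\gamma=-2\na R(s,\gamma),\qquad \dot\gamma(0)=-2\na w(y),\qquad \dot\gamma(t)=0 .
\]
It is thus determined by $\bar x$, and Gronwall's lemma completes (i).

Let $Y(s,y')$ solve the same equation with initial data $(y',-2\na w(y'))$, and put $J(s)=\p_{y'}Y(s,y)$. The second variation
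\[
Q(\eta)=D^2w(y)\,\eta(0)\cdot\eta(0)+\int_0^t\Big(D^2R(s,\gamma)\,\eta\cdot\eta-\tfrac12|\dot\eta|^2\Big)ds
\]
is nonpositive on all of $H^1(0,t)$. Fix $s\le t$ and a Jacobi field $\eta=J(\cdot)\eta_0$, and let $\tilde\eta=\eta(\min(\cdot,s))$. Integration by parts gives, for the associated bilinear form,
\[
Q(\tilde\eta,\zeta)=-\tfrac12\dot\eta(s)\cdot\zeta(s)+\int_s^tD^2R\,\eta(s)\cdot\zeta .
\]
Let $K_0\ge1$ be a bound for $|D^2w(y)|+\int_0^t|D^2R(s,\gamma)|\,ds$. Take the constant function $\zeta=-\dot\eta(s)/(2K_0)$. Then $Q(\tilde\eta+\zeta)\le0$ implies
\[
\frac{|\dot\eta(s)|^2}{4K_0}\le\frac32|\eta(s)|\,|\dot\eta(s)|+K_0|\eta(s)|^2,\qquad\text{hence}\quad|\dot\eta(s)|\le7K_0|\eta(s)| .
\]
Consequently $J$, $J^{-1}$ and $\dot JJ^{-1}$ are bounded on $[0,t]$.

The method of characteristics therefore defines a solution $\tilde u$ of $\p_s\tilde u=|\na\tilde u|^2+R$ near the graph of $\gamma$. It has the regularity stated in (ii), and $D^2\tilde u(s,\gamma(s))=-\frac12\dot JJ^{-1}$. An optimal curve for a point $(t',x')$ close to $(t,\bar x)$ is a characteristic. It starts near $y$, because $\gamma$ is unique and $u$ is continuous. Hence $u=\tilde u$ near $(t,\bar x)$, which proves (ii).

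For (iii), put $U_j(s)=D^j\tilde u(s,\gamma(s))$. We know that $U_2$ is bounded. Differentiate the equation $j\ge3$ times, and use $\dot\gamma=-2\na\tilde u$ and $\dot J=-2U_2J$. The terms containing $\na\tilde u$ or $U_2$ cancel, and we find
\[
\Big|\frac d{ds}\,U_j(J\,\cdot,\dots,J\,\cdot)\Big|\le K_j'\Big(1+\sum_{i=3}^{j-1}|U_i|\,|U_{j+2-i}|\Big).
\]
Suppose that $|U_i|=O(1+h^{n+1/2-i})$ for $i<j$. For $j\le n$ the right side is bounded. For $j>n$ it is $O(1+h^{n+3/2-j}+h^{2n-1-j})$, which is $o(h^{n+1/2-j})$ since $n\ge2$. We conclude by induction, with $J=J(t)$.
\end{proof}

\section{Finitely many Dirac masses}\label{sec:fin}

\subsection{Oscillating perturbations of the initial datum}

Let $\cP_l$ be the space of polynomials of degree at most $l$ on $\R^d$. Let $\cP_{n,l}$ be the span of the monomials of degrees $n+1,\dots,l$. To a maximum point $\bar x$ of $u(t,\cdot)$ and a scale $h$ we associate
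\[
Q^h(\zeta)=h^{-n-1/2}\sum_{n<|\alpha|\le l}\frac{\p^\alpha u(t,\bar x)}{\alpha!}\,(h\zeta)^\alpha\ \in\cP_{n,l}.
\]
We use the basic properties of semialgebraic sets \cite{BCR}. They are finite unions of manifolds, and their images by polynomial maps and their closures are semialgebraic, of no larger dimension.

\begin{proposition}\label{pert}
Fix $T$ and $\Lambda$, and let $\mathcal B\subset w^\circ+\cE$ be dense in some nonempty open set. Then for all large $n$ the following holds.

Let $l>n$, and let $\Sigma\subset(\cP_{n,l})^N$ be semialgebraic of codimension larger than $2dN$. Assume that $\Sigma$ is invariant under invertible linear changes of variable in each factor. Then there are $w_h\in\mathcal B$, defined for small $h$, with this property. Take any $R_h\in\cR_\Lambda$, any $t_h\le T$ and any $N$ maximum points of $u[w_h,R_h](t_h,\cdot)$ whose mutual distances stay bounded below. Then, as $h\to0$, the derivatives of orders $1,\dots,n$ at these points are bounded, and $(Q_1^h,\dots,Q_N^h)$ is bounded and has no limit point in $\Sigma$.
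\end{proposition}

\begin{proof}
For all large $n\ge2$, the set $\mathcal B$ is dense in a $C^n$-neighbourhood of some $w$. The ancestors for all data within uniform distance $1$ of $w$ lie in a fixed ball $B$.

For $F\in C^\infty(\R^d\times\mathbb T^d)$, let $\tau F(y,z)\in\cP_{n,l}$ be the part of degrees $n+1,\dots,l$ of the Taylor polynomial of $F(y,\cdot)$ at $z$. The manifold of $N$-tuples of distinct points $(y_i,z_i)$ has dimension $2dN$. The multijet transversality theorem \cite[Theorem II.4.13]{GG} therefore gives $F$ such that
\begin{equation}\label{avoid}
\big(\tau F(y_i,z_i)\big)_{i\le N}\notin\Sigma\qquad\text{whenever the $y_i\in\overline B$ are distinct.}
\end{equation}
We cut $F$ off for large $|y|$. The function $w+h^{n+1/2}F(y,y/h)$ tends to $w$ in $C^n$. For small $h$ we can thus choose $w_h\in\mathcal B$ within $h^{n+1}$ of it in $C^l$. Then
\[
D^jw_h(y)=h^{n+1/2-j}\big(D^j_zF(y,y/h)+o(1)\big)\quad\text{on }B,\qquad n<j\le l .
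\]
Lemma \ref{reg}(iii) gives the bounds. It also gives $Q_i^h\circ J_{i,h}=\tau F(y_{i,h},y_{i,h}/h)+o(1)$, where the $y_{i,h}$ are the ancestors. These stay apart by Lemma \ref{reg}(i). Every limit point is thus of the form $(\tau F(y_i,z_i)\circ J_i^{-1})_i$, with distinct $y_i$ and invertible $J_i$. It is not in $\Sigma$, by \eqref{avoid}.
\end{proof}

\subsection{Maximum points have finite type}

Let $W_\nu\subset\cP_{2\nu-1}$ be the set of polynomials that vanish, together with their gradient, at $\nu$ distinct points. For given points, these $\nu(d+1)$ linear conditions are independent. Indeed, one can multiply an affine function by the squares of $\nu-1$ affine functions, each vanishing at one of the other points. So $W_\nu$ is semialgebraic of codimension at least $\nu$.

We say that a critical point $\bar x$ of a smooth function $g$ has \emph{infinite type} if, for every $\nu$, the Taylor polynomial of degree $2\nu-1$ of $g-g(\bar x)$ at $\bar x$ lies in $\overline{W_\nu}$. Otherwise it has \emph{finite type}.

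\begin{lemma}\label{fint}
For generic $w$, all maximum points of $u[w,R](t,\cdot)$ have finite type, for all $t$, $\Lambda$ and $R\in\cR_\Lambda$.
\end{lemma}

\begin{proof}
Fix integers $T,\Lambda$. Let $\mathcal B$ be the set of $w$ for which a maximum point of infinite type occurs for some $t\le T$ and $R\in\cR_\Lambda$. Suppose that $\mathcal B$ is dense in an open set, and take $n$ as in Proposition \ref{pert}.

Choose $\nu>\dim\cP_n+2d$ and $l=2\nu-1$. Let $\Sigma$ be the closure of the projection of $W_\nu$ on $\cP_{n,l}$. Its codimension is at least $\nu-\dim\cP_n>2d$. It is invariant under linear changes of variable and under multiplication by positive constants. At a point of infinite type, $Q^h\in\Sigma$ for every $h$. This contradicts Proposition \ref{pert} with $N=1$. So $\mathcal B$ is nowhere dense.
\end{proof}

To use this lemma, recall the Kergin interpolant \cite{Ke,MM} of $g$ at nodes $a_0,\dots,a_l$:
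\[
\sum_{j=0}^l\int_{\Delta_j}D^jg\Big(\sum_{i=0}^js_ia_i\Big)(x-a_0,\dots,x-a_{j-1})\,ds .
\]
Here $\Delta_j$ is the standard simplex, of volume $1/j!$. This element of $\cP_l$ agrees with $g$ at the nodes, and its gradient agrees with $\na g$ at repeated nodes. It is continuous in the nodes and in $g\in C^l$. It is the Taylor polynomial when all nodes coincide. Listing $\nu$ points twice each, we obtain the following criterion.

\medskip\noindent
(K) \emph{Let $g_k\to g$ in $C^\infty$ near $\bar x$. Suppose that, for every $\nu$ and along a subsequence, $g_k$ and $\na g_k$ vanish at $\nu$ distinct points tending to $\bar x$. Then $\bar x$ has infinite type for $g$.}
\medskip

Now let $u$ be a limit, with $w$ as in Lemma \ref{fint}. Suppose that $\#Z(t_k)\to\infty$ and $t_k\to t$. By compactness, some $\bar x\in Z(t)$ satisfies the hypothesis of (K) with $g_k=u(t_k,\cdot)$. These functions converge in $C^\infty$ near $\bar x$ by Lemma \ref{reg}(ii). This contradicts Lemma \ref{fint}, and proves the first part of Theorem \ref{th1}.

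\subsection{Motion of the maximum points}

A \emph{differential polynomial} in $g$ is a polynomial with rational coefficients in the functions $\p^\alpha g$, $|\alpha|\ge1$.

\begin{lemma}\label{defl}
Let $\bar x$ be a critical point of finite type of $g$. Then the gradients at $\bar x$ of the differential polynomials that vanish at $\bar x$ span $\R^d$.
\end{lemma}

\begin{proof}
Otherwise these gradients have a common orthogonal vector $v\ne0$. Their entries lie in the field generated by the numbers $\p^\alpha g(\bar x)$. We may therefore take $v=\xi(\bar x)$, where the components of the vector field $\xi$ are differential polynomials.

If a differential polynomial $f$ vanishes at $\bar x$, so does the differential polynomial $\xi\cdot\na f$. By induction, $f$ vanishes to infinite order at $\bar x$ along the integral curve of $\xi$. This applies to the components of $\na g$.

Normalize $g(\bar x)=0$, and choose coordinates $(s,x')$ in which the curve is $\{x'=0\}$. The function $g(s,x')-g(s,0)-x'\cdot\na_{x'}g(s,0)$ has the same Taylor series as $g$ at $\bar x$. It vanishes with its gradient along the curve. By (K), $\bar x$ has infinite type, a contradiction.
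\end{proof}

Each point of $Z$ is thus a zero of some $d$-tuple of differential polynomials in $u$ whose Jacobian in $x$ is invertible there. By Lemma \ref{reg}(ii) and the implicit function theorem, the zero set of this tuple is locally a Lipschitz graph over $t$. There are countably many tuples, so countably many graphs cover $Z$.

At a Lebesgue time $t>0$, the points of $Z(t)$ are maximum points of $u$ in $(t,x)$. Hence
\begin{equation}\label{R0}
R(t,\cdot)=0\quad\text{on }Z(t).
\end{equation}
Along one of the graphs, we differentiate $\na u(t,x(t))=0$ at almost every time at which $x(t)\in Z(t)$. This gives \eqref{impl} and completes the proof of Theorem \ref{th1}. \qed

\section{Competitive exclusion and nondegeneracy}\label{sec:nd}

\subsection{Relations and their time derivatives}

Fix $N\ge1$. We use as variables the distinct points $X=(x_1,\dots,x_N)$ and real numbers $p_i^\alpha$, $|\alpha|\ge1$, which stand for $\p^\alpha u(t,x_i)$. The \emph{order} of $p_i^\alpha$ is $|\alpha|$, and $H_i$ is the matrix $(p_i^{e_a+e_b})_{a,b}$. Let $\cA$ be the ring of polynomials with rational coefficients in
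\[
p_i^\alpha,\qquad\p^\alpha r(x_i),\qquad(\p_x^\alpha\p_y^\beta C)(x_i,x_j).
\]
It is a countable ring of functions of $(X,p)$, stable under differentiation.

A \emph{state} is the value of $(X,p)$ given by $N$ maximum points of some $u[w,R](t,\cdot)$. For a given state we define three objects:
\begin{itemize}
\item the ring $\cO$ of quotients of elements of $\cA$ whose denominator does not vanish at the state;
\item the ideal $\fp\subset\cO$ of \emph{relations}, that is, of elements vanishing at the state;
\item the field $\K\subset\R$ of the values of elements of $\cO$ at the state.
\end{itemize}
For $v\in(\R^d)^N$ and $\rho\in\R^N$, put $R_\rho=r-\sum_j\rho_jC(\cdot,x_j)$ and
\begin{gather*}
D_{v,\rho}=\sum_iv_i\cdot\na_{x_i}+\sum_{i,\alpha}\Big(\sum_{a=1}^dv_{i,a}\,p_i^{\alpha+e_a}+G_i^\alpha+\p^\alpha R_\rho(x_i)\Big)\frac{\p}{\p p_i^\alpha},\\
G_i^\alpha=\sum_{0<\beta<\alpha}\binom\alpha\beta\sum_{a=1}^dp_i^{\beta+e_a}p_i^{\alpha-\beta+e_a}.
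\end{gather*}
At a critical point, $G_i^\alpha$ is the value of $\p^\alpha|\na u|^2$. It contains only variables of order at most $|\alpha|$. Thus $D_{v,\rho}$ is the time derivative when the points have velocities $v_i$ and weights $\rho_i$.

\begin{lemma}\label{good}
Let $(u,\mu)$ be a limit, with $w$ as in Lemma \ref{fint}. For a.e.\ $t$ with $Z(t)\neq\emptyset$, consider the state formed by all the points of $Z(t)$. At this state the system
\begin{equation}\label{sys}
R_\rho(x_i)=0\quad(i\le N),\qquad D_{v,\rho}f=0\quad(f\in\fp)
\end{equation}
has a solution $(v,\rho)$ in which $\rho$ is the vector of weights of $\mu_t$.
\end{lemma}

\begin{proof}
Substituting $p_i^\alpha=\p^\alpha u(t,x_i)$ turns each $f\in\cA$ into a function of $(t,X)$, defined when the points $(t,x_i)$ are near $Z$. The common zero set of a finite family of such functions has at most countably many isolated points. There are countably many families. We discard the times of all these isolated points, and the non-Lebesgue times. We also discard the null set on which $\mu_t$ is not carried by $Z(t)$.

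At a remaining time, the state is a non-isolated zero of every finite family of relations. The differentials in $(t,X)$ of such a family therefore have a nontrivial common kernel. Since the dimension is finite, one vector $(\tau,v)\ne0$ annihilates the differentials of all the relations. Lemma \ref{defl}, applied at each $x_i$, shows that $\tau\neq0$. We take $\tau=1$, and conclude with Lemma \ref{reg}(ii) and \eqref{R0}.
\end{proof}

We call these times \emph{good}. Since $p_i^{e_a}\in\fp$, system \eqref{sys} includes
\begin{equation}\label{Hv}
H_iv_i+\na R_\rho(x_i)=0 .
\end{equation}
The system is affine in $(v,\rho)$, with coefficients in $\K$. Having a real solution, it has one in $\K$. The same is true if some of the $\rho_j$ are required to vanish.

Given a solution in $\K$, let
\[
\cM=\{i:\ v_i\ne0\},\qquad\cS=\{i:\ v_i=0\},\qquad s=\#\cS .
\]
Choose $\hat v,\hat\rho$ with entries in $\cO$ and with values $v,\rho$ at the state, taking $\hat v_i\equiv0$ for $i\in\cS$. Then $D=D_{\hat v,\hat\rho}$ maps $\cO$ to $\cO$ and $\fp$ to $\fp$. We call such a derivation \emph{admissible}.

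The variables $z=(x_i,p_i^\alpha)_{i\in\cM}$ are called \emph{moving}. We write $d_zf$ for the differential of $f$ in these variables at the state. The \emph{order} of $d_zf$ is the largest $|\alpha|$ with $\p f/\p p_i^\alpha\ne0$ for some $i\in\cM$, and is $0$ if there is none. For $j\ge1$, the \emph{symbol of order $j$} is the family of homogeneous polynomials
\[
\sigma_i(\zeta)=\sum_{|\alpha|=j}\frac{\p f}{\p p_i^\alpha}\,\zeta^\alpha,\qquad i\in\cM .
\]

\subsection{Choice of the initial datum}

\begin{lemma}\label{bdd}
For generic $w$ the following holds. At every state, and for every admissible $D$, the orders of the covectors $d_zf$, $f\in\fp$, are bounded.
\end{lemma}

\begin{proof}
Let $m_0\ge2$ bound the orders of the variables in $\hat v$ and $\hat\rho$. It suffices to exclude the following situation.

\medskip\noindent
($*$) \emph{Some $f\in\fp\cap\cA$ contains moving variables only up to an order $m\ge m_0$, and its symbol $\sigma$ of order $m$ is not zero.}
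\medskip

Indeed, suppose that ($*$) does not occur, and let $f\in\fp\cap\cA$ contain moving variables up to order $m\ge m_0$. Its derivatives in the moving variables of order $m$ are relations. By iteration, so are all its higher derivatives in these variables. Hence, as a polynomial in these variables, $f$ has all its coefficients in $\fp$. We repeat the argument on the coefficients, down to order $m_0$. It follows that $d_zf$ has order less than $m_0$.

\emph{Structure of $D^kf$.} Assume ($*$), so that $D^kf$ vanishes at the state for all $k$. Give a moving variable of order $m+j$, $j\geq 1$, the weight $j$. Give all other variables the weight $0$. Since $m\ge m_0\ge2$, the formula for $D$ shows that it raises the weight by at most one. It does not raise the order of the variables with $i\in\cS$. By induction, for $k\ge1$,
\begin{equation}\label{tri}
D^kf=\sum_{i\in\cM}\big[\sigma_i(\p)(\hat v_i\cdot\p)^ku\big](x_i)+E_k ,
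\end{equation}
where derivatives of $u$ stand for the variables $p$, and $\sigma_i,\hat v_i$ are not differentiated. Here $E_k$ is a polynomial of weight at most $k$ in the moving variables of orders $m+1,\dots,m+k-1$. Its coefficients depend on $X$ and on variables of order at most $m_1$, with $m_1\ge m$ independent of $k$. Their denominators are products of those of $\hat v$ and $\hat\rho$.

\emph{The perturbation.} Fix $N,\cM,\hat v,\hat\rho,f,m$ and integers $T,\Lambda,L$. There are countably many choices. Let $\mathcal B$ be the set of $w$ which produce, for some $t\le T$ and $R\in\cR_\Lambda$, a state with these two properties:
\begin{itemize}
\item $D^kf=0$ for all $k$;
\item the distances $|x_i-x_j|$, the absolute values of the denominators, $|\sigma|$, and $|\hat v_i|$ for $i\in\cM$ are all at least $1/L$.
\end{itemize}
We show that $\mathcal B$ is nowhere dense. Otherwise take $n\ge m_1$ as in Proposition \ref{pert}. Let $\Sigma$ be the set of $(Q_i)\in(\cP_{n,l})^N$ such that
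\begin{equation}\label{Sig}
\sum_{i\in\cM}\big[\sigma_i(\p)(v_i\cdot\p)^kQ_i\big](0)=0\qquad\text{for }n<m+k\le l ,
\end{equation}
for some nonzero vectors $v_i$ and some homogeneous polynomials $\sigma_i$ of degree $m$, not all zero. For fixed $(\sigma,v)$ these are $l-n$ independent linear conditions. The number of parameters $(\sigma,v)$ does not depend on $l$. So for large $l$, the invariant semialgebraic set $\Sigma$ has codimension larger than $2dN$.

Take the data $w_h\in\mathcal B$ given by Proposition \ref{pert}, together with their states. The variables of order at most $n$ are bounded, and those of order $j\in(n,l]$ are $O(h^{n+1/2-j})$. For $n<m+k\le l$, we multiply \eqref{tri} by $h^{m+k-n-1/2}$. Consider a monomial of $E_k$ with $q$ factors of order larger than $n$. Its contribution is
\[
O(h^{1/2})\ \text{ if }q=0,\qquad O(h)\ \text{ if }q=1,\qquad O\big(h^{(q-1)(n+1/2-m)}\big)\ \text{ if }q\ge2 .
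\]
The last bound uses that the weight is at most $k$. All these contributions tend to $0$. Along a subsequence, $\sigma$ and the $\hat v_i$, $i\in\cM$, have nonzero limits, and the limit of $(Q_i^h)$ satisfies \eqref{Sig}. This contradicts Proposition \ref{pert}.
\end{proof}

From now on $w$ is as in Lemmas \ref{fint} and \ref{bdd}.

\subsection{Counting the relations}

Each velocity component can be used to maintain one relation. Any further relation produces, by differentiation, relations of ever higher order. The next lemma makes this precise.

\begin{lemma}\label{count}
Let $D$ be admissible. Let $U\subset\K^N$ be the span of the vectors $\p\hat\rho/\p p_i^\alpha$, $i\in\cM$, at the state, and let $\kappa=\dim U$.
\begin{itemize}
\item[(a)] The covectors $d_zf$ of order $0$, with $f\in\fp$, span a space of dimension at most $\kappa$.
\item[(b)] If $\kappa=0$, $i\in\cM$ and $H_i$ is singular, then $\na R_\rho(x_i)=0$.
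\end{itemize}
\end{lemma}

\begin{proof}
Let $\cN=\{d_zf:\ f\in\fp\}$. It is a vector space over $\K$, since $d_z(gf)=g\,d_zf$ for $g\in\cO$ and $f\in\fp$. It has finite dimension by Lemma \ref{bdd}. Put $q=d\,\#\cM$.

For $f\in\fp$, let $\pi(f)\in\K^{q+\kappa}$ be the derivative of the affine function $(v,\rho)\mapsto D_{v,\rho}f$, at the state, in the directions $(v_i)_{i\in\cM}$ and $\rho\in U$. The space $\cN^0=\{d_zf:\ f\in\fp,\ \pi(f)=0\}$ has codimension at most $q+\kappa$ in $\cN$.

For $j\ge1$, let $\Sigma_j$ and $\Sigma_j^0$ be the spaces of symbols of order $j$ of the elements of order at most $j$ of $\cN$ and $\cN^0$. Let $\Sigma_0$ and $\Sigma_0^0$ be the subspaces of elements of order $0$. If $d_zf$ has order $0$, it equals the $v$-part of $\pi(f)$. So $\Sigma_0^0=0$. Also $\dim\Sigma_1=q$, since $p_i^{e_a}\in\fp$.

We claim that, for $j\ge1$,
\begin{equation}\label{raise}
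(\sigma_i)\in\Sigma_j^0\quad\Longrightarrow\quad\big((v_i\cdot\zeta)\,\sigma_i\big)\in\Sigma_{j+1}.
\end{equation}
Let $f\in\fp$, with $\pi(f)=0$ and $d_zf$ of order $j$. We compute $\p(Df)/\p p_i^\beta$ at the state, for $i\in\cM$ and $|\beta|>j$. There are three contributions.
\begin{itemize}
\item Differentiating $\hat v$ and $\hat\rho$ gives zero, because $\pi(f)=0$.
\item The term $D(\p f/\p p_i^\beta)$ is zero, because $\p f/\p p_i^\beta$ is a relation.
\item The rest is $\sum_{|\alpha|\le j}\dfrac{\p f}{\p p_i^\alpha}\dfrac{\p}{\p p_i^\beta}\Big(\sum_av_{i,a}p_i^{\alpha+e_a}+G_i^\alpha\Big)$.
\end{itemize}
The last sum is zero for $|\beta|>j+1$. For $|\beta|=j+1$ it is the coefficient of $\zeta^\beta$ in $(v_i\cdot\zeta)\sigma_i$. Since $Df\in\fp$, this proves \eqref{raise}.

The map in \eqref{raise} is injective because $v_i\ne0$ on $\cM$. Therefore
\[
\dim\cN=\dim\Sigma_0+q+\sum_{j\ge1}\dim\Sigma_{j+1}\ \ge\ \dim\Sigma_0+q+\dim\cN^0\ \ge\ \dim\Sigma_0+\dim\cN-\kappa .
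\]
This is (a).

If $\kappa=0$, equality holds throughout. So every element of $\Sigma_2$ has the form $((v_i\cdot\zeta)\sigma_i)$. Let $H_i$ be singular. By Cramer's rule there is $\xi\in\cO^d$, depending only on $H_i$, such that $\xi\ne0$ and $H_i\xi=0$ at the state. The relation $\xi\cdot H_i\xi$ has differential $\xi\cdot(dH_i)\xi$, so its symbol at $i$ is $(\xi\cdot\zeta)^2$. This polynomial is divisible by $v_i\cdot\zeta$. Hence $v_i$ is parallel to $\xi$ and $H_iv_i=0$. Now (b) follows from \eqref{Hv}.
\end{proof}

\subsection{Choice of the growth rate}

Call $(\p^\alpha r(x_i))_{|\alpha|\le2}$ the \emph{$r$-jet} and $(\p_x^\alpha C(x_i,x_j))_{|\alpha|\le2}$ the \emph{$C$-jet}. Consider the maps $\Psi$, with values in some $\R^k$, whose components are rational functions over $\mathbb Q$ of these jets.

\begin{lemma}\label{trans}
Let $C$ be fixed and $r$ generic. If $\Psi$ vanishes at $X$ and its differential in the $r$-jet is onto there, then the differential of $X\mapsto\Psi$ is onto. For generic $(r,C)$, it suffices that the differential in both jets together be onto.
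\end{lemma}

\begin{proof}
There are countably many $N$ and $\Psi$. Restrict $X$ to a compact set of distinct points. Impose positive lower bounds on the absolute values of the denominators and on the surjectivity in the jets. With these restrictions the conclusion is an open condition on $r$, respectively on $(r,C)$.

It is also dense, by Sard's theorem. Indeed, a finite-dimensional family of cut-off polynomials moves the $r$-jet in every direction, for all $X$ in the compact set. The same is true for the $C$-jet, because the $N^2$ points $(x_i,x_j)$ are distinct.
\end{proof}

Suppose that Lemma \ref{trans} applies to $\Psi$ at the state. The $k$ components of $\Psi$ are relations which depend only on $X$. By Lemma \ref{count}(a), their differentials in $(x_i)_{i\in\cM}$ have rank at most $\kappa$. Only $sd$ other coordinates remain. Hence
\begin{equation}\label{key}
k\le sd+\kappa .
\end{equation}

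\subsection{Proof of Theorem \ref{th2}}

We work at a good time.

\emph{Proof of (i).} Choose $A\subset\{1,\dots,N\}$ so that the $C(\cdot,x_j)$, $j\in A$, form a basis of the span of all the $C(\cdot,x_j)$. System \eqref{sys} involves $\rho$ only through the function $R_\rho$. So it has a real solution with $\rho$ supported in $A$, and hence such a solution in $\K$.

By \eqref{sys} and \eqref{Hv}, this $\rho$ satisfies $R_\rho(x_i)=0$ for all $i$, and $\na R_\rho(x_i)=0$ for $i\in\cS$. Write these $N+sd$ equations as $\Gamma\rho=c$. The matrix $\Gamma$ has $\#A$ columns and depends only on the $C$-jet. The entries of $c$ are distinct coordinates of the $r$-jet. Let $\#A-\kappa'$ be the rank of $\Gamma$ at the state, and select an invertible minor of that size.

Lift the $\kappa'$ components of $\rho$ outside the selected columns to $\cO$ in any way. Define the other components of $\hat\rho$ by solving the selected rows identically. The derivatives of $\hat\rho$ in $p$ then lie in $\ker\Gamma$ at the state. So $\kappa\le\kappa'$.

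Next let $\rho'(X)$ solve the selected rows and vanish outside the selected columns. Let $\Psi$ consist of the remaining rows of $c-\Gamma\rho'$. It vanishes at the state, because the system is solvable there. Its differential in the corresponding entries of $c$ is the identity. So \eqref{key} gives
\begin{equation}\label{gause}
N+sd-\#A+\kappa'\le sd+\kappa' .
\end{equation}
Thus $\#A=N$, which is (i), and \eqref{gause} is an equality.

\emph{Proof of (iii).} Under \eqref{H}, the invertibility of $C_X$ follows from (i). Let now $(r,C)$ be generic. If a nonzero polynomial vanishes at a point, then one of its partial derivatives, possibly itself, vanishes there with nonzero differential. If $\det C_X=0$, this gives a polynomial $\psi$ in the $C$-jet with $\psi=0$ and $d\psi\ne0$. The second part of Lemma \ref{trans} applies to $(\Psi,\psi)$. Then \eqref{key} adds $1$ to the left side of \eqref{gause}, which is impossible.

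\emph{Proof of (ii).} Now \eqref{sys} forces $\rho=C_X^{-1}r_X$. We take this function of $X$ as $\hat\rho$, so that $\kappa=0$. Put $B_i=D^2R_{\hat\rho}(x_i)$. For a fixed $C$-jet, the quantities
\[
\hat\rho_i,\qquad\na R_{\hat\rho}(x_i),\qquad B_i\qquad(i\le N)
\]
are linear coordinates on the space of $r$-jets. The $sd$ coordinates $\na R_{\hat\rho}(x_i)$, $i\in\cS$, vanish at the state. No nonzero polynomial over $\mathbb Q$ in the other coordinates can vanish there. Otherwise one of its derivatives would give, as above, a map with $sd+1$ components, against \eqref{key}. In particular,
\begin{equation}\label{nz}
\rho_i\ne0\ \text{ and }\ \det B_i\ne0\quad\text{for all }i,\qquad\na R_\rho(x_i)\ne0\quad\text{for }i\in\cM .
\end{equation}
So the weights are positive. By Lemma \ref{count}(b), $H_i$ is invertible for $i\in\cM$.

It remains to treat $i\in\cS$, for which $DH_i=2H_i^2+B_i$. Suppose that $H_i$ is singular, and take $\xi$ as in the proof of Lemma \ref{count}. Applying $D$ to the relations $H_i\xi$ gives, at the state,
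\begin{equation}\label{ric}
B_i\xi=-H_i\,D\xi .
\end{equation}
Hence $f=\xi\cdot B_i\xi$ is a relation. It depends only on $X$ and $H_i$, so $d_zf=0$ by Lemma \ref{count}(a). Since $B_i$ depends only on $X$, this gives $\xi\cdot(DB_i)\xi=\sum_{j\in\cM}v_j\cdot\na_{x_j}f=0$. Therefore
\[
0=Df=2\,D\xi\cdot B_i\xi=-2\,D\xi\cdot H_i\,D\xi .
\]
At a maximum point $H_i\le0$, so $H_i\,D\xi=0$. By \eqref{ric} we get $B_i\xi=0$, which contradicts \eqref{nz}. This completes the proof of Theorem \ref{th2}. \qed

\section{The canonical equation}\label{sec:can}

We prove Theorem \ref{th3}. Equation \eqref{can} holds almost everywhere by \eqref{impl} and Theorem \ref{th2}.

\subsection{Intervals of smooth motion}

Suppose that $Z(t_0)$ consists of $N$ nondegenerate maxima. We use the compactness of $Z$, Lemma \ref{reg}(ii) and the implicit function theorem. They give Lipschitz curves $x_i(t)$ of nondegenerate local maxima such that
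\begin{equation}\label{loc}
Z(t)\subset\{x_1(t),\dots,x_N(t)\}\qquad\text{for $t$ near }t_0 .
\end{equation}
The set of such times $t_0$ is therefore open, and $\#Z(t)$ is upper semicontinuous on it. This set has full measure by Theorem \ref{th2}.

Let $\cT$ be the set of times near which equality holds in \eqref{loc}, $C_X$ is invertible and $C_X^{-1}r_X$ has positive entries. We include the open set of times at which $Z(t)$ is empty. Any interval contains a subinterval of nondegenerate times. Near a time of this subinterval where $\#Z$ is minimal, equality holds in \eqref{loc}. By Theorem \ref{th2}, almost all these nearby times are in $\cT$. So $\cT$ is open and dense.

On $\cT$ we have $\rho=C_X^{-1}r_X$ a.e., so $R$ is a smooth function of $x$ and $X(t)$. If $X$ is $C^k$, then the $x$-derivatives of $u$ are $C^{k+1}$ in time near $Z$, by the equation. Then $X$ is $C^{k+1}$ by the implicit function theorem. Hence $X$ and $\rho$ are $C^\infty$.

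\subsection{Positive semi-definite kernels}

Let $C$ be symmetric and positive semi-definite, and let $t_0$ be a good time. Near $t_0$ we have \eqref{loc}, the matrix $C_X$ is positive definite, and $\rho^*(t)=C_X^{-1}r_X$ has positive entries.

The heights $\eta_i(t)=u(t,x_i(t))\le0$ vanish at $t_0$ and satisfy $\dot\eta=C_X(\rho^*-\rho)$ a.e. Moreover $\rho\cdot\dot\eta=0$ by \eqref{R0}. Consider $V=-\rho^*\cdot\eta\ge0$. This is the logarithmic part of Volterra's Lyapunov function, also used in \cite{JR,CJ}. It satisfies
\begin{equation}\label{V}
\dot V=-\dot\rho^*\cdot\eta-(\rho-\rho^*)\cdot C_X(\rho-\rho^*)\le KV .
\end{equation}
So $V=0$ just after $t_0$, and some interval $(t_0,t_0+\delta)$ lies in $\cT$. A good time outside $\cT$ is thus the left endpoint of a component of $\cT$. There are countably many of these, so $\cT$ has full measure.

For the strong convergence we argue as in \cite{LMP}. Integrating \eqref{model} over $(0,T)\times\R^d$ and using \eqref{R0}, we get
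\[
\lim_{\ep\to0}\int_0^T\!\!\iint C\,n_\ep n_\ep=\int_0^T\!\!\int r\,d\mu_t\,dt=\int_0^T\!\!\iint C\,d\mu_t\,d\mu_t\,dt .
\]
Together with the weak convergence, this shows that $\iint C\,(n_\ep-\mu_t)(n_\ep-\mu_t)\to0$ in $L^1(0,T)$. After extraction, the convergence holds for a.e.\ $t$. At such a time, every limit point of the tight family $n_\ep(t)$ is carried by $Z(t)$. It equals $\mu_t$, because $C_X$ is positive definite. We conclude by dominated convergence. This completes the proof of Theorem \ref{th3}. \qed

\section{Examples and extension}\label{sec:ext}

\paragraph{Hypersurfaces occur for special data.}
Let $d\ge2$, and let $r$, $C$ and $n_\ep(0)$ be invariant under rotations. Suppose that $w$ attains its maximum exactly on a sphere, on which $r>0$. For small $t$, the measure $\mu_t$ is invariant and is supported away from the origin, so it has no atoms. It cannot vanish on a whole interval $(0,\delta)$, for then $u(\delta,x)\ge\delta\,r(x)>0$ on the sphere. Thus Theorem \ref{th1} fails without genericity.

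\paragraph{Coexistence is robust.}
Let $C$ be symmetric, with $C_X$ positive definite at some $N$ points $X$. Choose $r$ so that $C_X^{-1}r_X$ has positive entries. Choose $w$ attaining its maximum exactly at these points, with invertible Hessians.

For nearby data and a given mass bound, the method of characteristics gives \eqref{loc} on a fixed interval $[0,\delta]$, and $V(0)$ is small. While $V>0$, some weight $\rho_i$ vanishes, so \eqref{V} improves to $\dot V\le KV-c$ with $c>0$. Hence $V$ reaches $0$ after a short time and stays there. Thus $N$ masses coexist over a time interval for an open set of data. In particular, the bound of Theorem \ref{th2}(i) is attained.

\paragraph{Nonlinear competition.}
Once the mass is bounded, the proof of Theorem \ref{th1} uses only the uniform bounds that hold in $\cR_\Lambda$. It therefore applies to
\[
\ep\,\p_tn_\ep=\ep^2\Delta n_\ep+n_\ep\,\Phi\big(x,I_\ep(t)\big),\qquad I_\ep(t)\in\R^k,
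\]
with $\Phi$ smooth and bounded above, provided that $I_\ep$ and the total mass are bounded. One takes for $R$ the weak limit of $\Phi(x,I_\ep)$. The way in which $I_\ep$ depends on the population plays no role. For generic initial data, all these models concentrate on finitely many Dirac masses.

\end{document}
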